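\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\FP}{\textsf{FP}}
\DeclareMathOperator{\conv}{conv}

\title{Extensive-Form Perfect Equilibria from a Single Bimatrix Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farina and Gatti showed that computing an Extensive-Form Perfect Equilibrium (EFPE) of a two-player game is \PPAD-complete, and that the problem is in \FP{} for zero-sum games. We give a simpler proof, which derives both statements from one explicit reduction to an ordinary bimatrix game. In that game each player announces a plan, possibly with negative entries, and audits one action of the opponent. The audits enforce the trembles exactly, and they preserve the zero-sum property because they only transfer utility. The reduction needs no complementarity problem, no linear programming duality and no analysis of Lemke's algorithm. It returns exact behavioral probabilities at every information set, and it also applies to action-dependent trembles and to trembles of a fixed size.
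\end{abstract}

\section{Introduction}

Bimatrix games are the benchmark for two-player equilibrium computation. Finding a Nash equilibrium is \PPAD-complete in general~\cite{Pap,CDT} and takes polynomial time in the zero-sum case. The same bounds hold for games given as trees, thanks to the sequence form~\cite{vS,KMvS}. On a tree, however, a Nash equilibrium may prescribe poor play at information sets that it does not reach. Selten's Extensive-Form Perfect Equilibrium (EFPE)~\cite{Sel} addresses this by forcing every action to have positive probability and letting these \emph{trembles} vanish.

Farina and Gatti~\cite{FG} proved that this refinement leaves the complexity unchanged. They express the trembles as linear constraints on the sequence form, change variables by inverting a perturbation matrix, and dualize the best-response programs to obtain a linear complementarity problem (LCP). They then verify the conditions of~\cite{KMvS} under which Lemke's algorithm avoids secondary rays, and show that a basis found for one tiny perturbation remains valid for all smaller ones. A further argument turns the LCP into a linear program in the zero-sum case. Later exact algorithms for zero-sum games~\cite{FGS,Gan} also rest on dual programs. There are general routes to \PPAD{} membership as well, each with its own machinery: Adler and Verma~\cite{AV} reduce LCPs solved by Lemke's algorithm to bimatrix games, and Filos-Ratsikas et al.~\cite{FHHH} embed convex programs in piecewise-linear fixed-point circuits.

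We show that the LCP, and everything needed to build and solve it, can be dropped. We enclose each player's realization plans in a simplex, whose few vertices serve as pure strategies, and we let the opponent collect a fine for a violated trembling constraint. The result is a bimatrix game, the \emph{audit game}. Its correctness (Theorem~\ref{thm:audit}) follows from two best-response conditions. The table below compares the two proofs, with $(*)$ marking the new step.

\begin{center}
\small
\begin{tabular}{|l|l|l|}\hline
Step & Farina and Gatti & This paper\\\hline\hline
Trembles & sequence-form constraints & the same\\\hline
Equilibrium conditions & matrix inversion, duality, LCP & audit game $(*)$\\\hline
General-sum bound & termination of Lemke's algorithm & one bimatrix game\\\hline
Zero-sum bound & skew-symmetry of the LCP & the same bimatrix game\\\hline
Vanishing trembles & stable basis of the LCP & stable vertex of a polytope\\\hline
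\end{tabular}
\end{center}

Several ingredients are borrowed. The trembling constraints (Lemma~\ref{lem:feasible}) come from~\cite{FG}. The fines are an exact penalty, a classical device in optimization~\cite{Zan}, and penalties with adversarially chosen multipliers have been used to constrain strategies in zero-sum extensive-form games~\cite{DWB}. The passage to the limit (Section~\ref{sec:perturbed}) is a version of the stable-basis argument, which goes back to Jeroslow~\cite{Jer} and was applied to refinements in~\cite{MS,FG,FGS}. As in Ganzfried~\cite{Gan}, we take limits of behavioral probabilities, since the limit of a realization plan says nothing about unreached information sets. Our contribution is the audit game and the proof it allows. All the borrowed steps are proved below in the form we need.

\section{Preliminaries}

The input $\Gamma$ is a finite two-player extensive-form game with perfect recall. It is given as an explicit tree, with rational payoffs and rational chance probabilities. We write $A_i$ for the actions of player $i$, $-i$ for her opponent, and $\rho(h)$ for the actions at information set $h$. Actions at different information sets are distinct. A \emph{behavioral strategy} $\pi_i$ gives a distribution on $\rho(h)$ for each information set $h$ of player $i$.

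\begin{defn}
A \emph{perturbation} $l$ assigns a number $l(a)>0$ to each action, with $\sum_{a\in\rho(h)}l(a)<1$ for all $h$. The \emph{perturbed game} $(\Gamma,l)$ allows only those behavioral strategies with $\pi_i(a)\ge l(a)$ for all $a\in A_i$.
\end{defn}

\begin{defn}
An allowed profile is a \emph{Nash equilibrium} of $(\Gamma,l)$ if no player gains by switching to another allowed strategy. It is an \emph{agent-form equilibrium} if no player gains by such a switch at a single information set. An \emph{EFPE} of $\Gamma$ is a limit of agent-form equilibria of games $(\Gamma,l^k)$ with $l^k\to0$.
\end{defn}

Every Nash equilibrium of $(\Gamma,l)$ is an agent-form equilibrium, so it suffices to construct the former.

We recall the sequence form~\cite{vS}. By perfect recall, all nodes of an information set $h$ of player $i$ are preceded by the same sequence $p(h)$ of her own actions. We name a nonempty sequence by its last action, so her sequences form the set $Q_i=A_i\cup\{\varnothing\}$, and we put $p(a)=p(h)$ for $a\in\rho(h)$. We call $r\in\mathbb R^{Q_i}$ a \emph{signed plan} if
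\begin{equation}\label{eq:flow}
r(\varnothing)=1,\qquad \sum_{a\in\rho(h)}r(a)=r(p(h))\quad\text{for every information set $h$ of player $i$.}
\end{equation}
A \emph{realization plan} is a nonnegative signed plan, and its entries lie in $[0,1]$. A behavioral strategy $\pi_i$ induces the realization plan with $r(a)=\pi_i(a)\,r(p(a))$. Player $i$'s expected payoff is $u_i(r_1,r_2)=r_1^\top U_ir_2$. Here $U_i(q_1,q_2)$ is the sum of her payoffs, weighted by chance probabilities, over the leaves with sequences $q_1,q_2$. We use the same formula for signed plans.

We rely on two standard facts.
\begin{itemize}
\item[(F1)] Finding an exact Nash equilibrium of a bimatrix game with rational payoffs is \PPAD-complete~\cite{Pap,CDT}. For zero-sum bimatrix games the problem is in \FP, by linear programming.
\item[(F2)] Given rational inequalities that define a nonempty polytope in $\mathbb R^d$, one can find in polynomial time a vertex and $d$ linearly independent inequalities that are tight at it~\cite{Sch}.
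\end{itemize}
As usual for refinements, membership in \PPAD{} means polynomial-time reducibility to a \PPAD{} problem. It does not require a test of whether an arbitrary profile is an EFPE (see~\cite{ZAFBS}).

\section{Extensive-Form Perfect Equilibria and Bimatrix Games}

Fix a perturbation $l$. For a signed plan $r$ of player $i$, define its \emph{slacks}
\[
s_a(r)=r(a)-l(a)\,r(p(a))\quad(a\in A_i),\qquad s_\varnothing(r)=0.
\]
Call $r$ \emph{feasible} if all its slacks are nonnegative.

\begin{lem}\label{lem:feasible}
Feasible plans are strictly positive, and they are exactly the plans induced by the strategies allowed in $(\Gamma,l)$. The strategy is recovered as $\pi_i(a)=r(a)/r(p(a))$.
\end{lem}
\begin{proof}
If $r$ is feasible, then $r>0$ by induction on the length of a sequence. The ratios sum to one at each information set by~\eqref{eq:flow}, and they are at least $l(a)$. Conversely, the plan of an allowed strategy has $s_a(r)=(\pi_i(a)-l(a))\,r(p(a))\ge0$.
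\end{proof}

The polytope of realization plans can have exponentially many vertices. Once negative entries are admitted, it fits inside a simplex.

\begin{lem}\label{lem:simplex}
One can compute in polynomial time a set $V_i$ of at most $|Q_i|$ integral signed plans such that $\conv V_i$ contains every realization plan of player $i$.
\end{lem}
\begin{proof}
Mark one action at each information set of player $i$, and let $n$ be the number of her unmarked actions. Any choice of the unmarked entries extends to a unique signed plan, by solving~\eqref{eq:flow} for the marked entries from the root downward. Let $v^\varnothing$ be the signed plan whose unmarked entries are all $0$. For each unmarked $a$, let $v^a$ have entry $n$ at $a$ and $0$ at the other unmarked actions. These plans form $V_i$. Each marked entry equals the entry of its parent sequence minus $0$ or $n$, so they are integral and computable in polynomial time.

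Given a realization plan $r$, put weight $r(a)/n\le1/n$ on each $v^a$ and the remaining weight on $v^\varnothing$. This convex combination is a signed plan with the same unmarked entries as $r$, so it equals $r$.
\end{proof}

\begin{defn}[Audit game]
For a weight $\eta$, the bimatrix game $G(l,\eta)$ is as follows. A pure strategy of player $i$ is a pair $(v_i,b_i)\in V_i\times Q_{-i}$: she announces the plan $v_i$ and audits the opponent's sequence $b_i$. Her payoff is
\begin{equation}\label{eq:payoff}
\eta\,u_i(v_1,v_2)+s_{b_{-i}}(v_i)-s_{b_i}(v_{-i}).
\end{equation}
\end{defn}

Thus an auditor pays the audited slack to her opponent, and profits when it is negative. Auditing $\varnothing$ amounts to passing. Each player has at most $|Q_1||Q_2|$ pure strategies.

A mixed strategy of player $i$ determines a \emph{mean plan} $r_i\in\conv V_i$ and a distribution $\lambda_i$ of audits. Every such pair $(r_i,\lambda_i)$ arises from some product distribution. Write $s_\lambda=\sum_b\lambda(b)s_b$. Each term of~\eqref{eq:payoff} involves just one component of each player's choice and is linear in the plans. Hence player $i$'s expected payoff is
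\begin{equation}\label{eq:mixed}
\eta\,u_i(r_1,r_2)+s_{\lambda_{-i}}(r_i)-s_{\lambda_i}(r_{-i}).
\end{equation}

We need $\eta$ to be small enough for the fines to deter violations. Let $C$ be the maximum of $|u_1|$ and $|u_2|$ on $V_1\times V_2$. By bilinearity, the same bound holds on the convex hulls. Let $r_i^\circ$ be the plan of the strategy that gives each action $a$ probability $l(a)$ and splits the remaining probability equally at each information set. Then $s_a(r_i^\circ)>0$ for every $a\in A_i$. We call $\eta>0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
2\eta C<s_a(r_i^\circ)\qquad\text{for both players $i$ and all $a\in A_i$.}
\end{equation}

\begin{thm}\label{thm:audit}
If $\eta$ is admissible, then the mean plans of any Nash equilibrium of $G(l,\eta)$ are feasible, and their behavioral strategies form a Nash equilibrium of $(\Gamma,l)$.
\end{thm}
\begin{proof}
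Fix a player $i$. Write $\lambda=\lambda_{-i}$, and let $u(r)$ be the value of $u_i$ when she uses $r$ against $r_{-i}$. She can change her mean plan without changing her audits, so~\eqref{eq:mixed} gives
\begin{equation}\label{eq:br}
\eta\,u(r_i)+s_\lambda(r_i)\ \ge\ \eta\,u(r)+s_\lambda(r)\qquad\text{for all }r\in\conv V_i.
\end{equation}
By Lemma~\ref{lem:simplex}, this covers every realization plan $r$. The opponent can change his audits without changing his mean plan, so he audits only sequences of minimum slack. Therefore
\[
s_\lambda(r_i)=m,\qquad\text{where } m=\min_{b\in Q_i}s_b(r_i)\le s_\varnothing(r_i)=0.
\]

Suppose $m<0$. Then the opponent never passes, so $s_\lambda(r_i^\circ)>2\eta C$ by~\eqref{eq:admissible}. For $r=r_i^\circ$, the right side of~\eqref{eq:br} exceeds $\eta C$ while the left side is below $\eta C$, a contradiction.

Hence $m=0$, that is, $r_i$ is feasible and $s_\lambda(r_i)=0$. Every feasible $r$ has $s_\lambda(r)\ge0$, so~\eqref{eq:br} yields $u(r_i)\ge u(r)$. This holds for both players, and Lemma~\ref{lem:feasible} gives the claim.
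\end{proof}

\begin{exam}\label{ex:game}
Player~1 chooses between $L$ and $R$, and after $R$ between $L'$ and $R'$. She receives $0$ after $R'$ and $1$ otherwise. The game is zero-sum and player~2 has no moves, so he only audits. Mark $L$ and $L'$. In the coordinates $(\varnothing,L,R,L',R')$,
\[
v^\varnothing=(1,1,0,0,0),\qquad v^R=(1,-1,2,2,0),\qquad v^{R'}=(1,1,0,-2,2).
\]
With $l\equiv\eps$ and $\eta=\eps$, player~1's payoffs in the audit game are
\[
\begin{array}{c|ccccc}
 & \varnothing & L & R & L' & R'\\\hline
v^\varnothing & \eps & 1 & 0 & \eps & \eps\\
v^R & \eps & -1 & 2 & 2-\eps & -\eps\\
v^{R'} & -\eps & 1-2\eps & -2\eps & -2-\eps & 2-\eps
\end{array}
\]
For $0<\eps<1/2$, the mixed strategies $(1-\frac{\eps+\eps^2}2,\frac\eps2,\frac{\eps^2}2)$ and $(1-\eps-\eps^2,0,\eps^2,0,\eps)$ form an equilibrium. Player~1's mean plan is $(1,1-\eps,\eps,\eps-\eps^2,\eps^2)$, so she trembles with probability exactly $\eps$ at both decisions.
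\end{exam}

\section{Perturbed Bimatrix Games}\label{sec:perturbed}

To let the trembles vanish, we show that one equilibrium of a bimatrix game with a tiny parameter yields equilibria for all smaller values. For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. This norm is subadditive and submultiplicative. Polynomials are encoded by their full lists of coefficients.

\begin{lem}\label{lem:sign}
A nonzero integer polynomial $f$ with $\|f\|\le M$ has a constant nonzero sign on $(0,1/M]$.
\end{lem}
\begin{proof}
Write $f(\eps)=\eps^k(c+\eps g(\eps))$, where $c$ is a nonzero integer and $\|g\|\le M-1$. On the interval, $|\eps g(\eps)|\le(M-1)/M<|c|$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $G(\eps)$ be a bimatrix game whose payoffs are integer polynomials in $\eps$. One can compute in polynomial time a rational $\delta>0$ with the following property. From any Nash equilibrium of $G(\delta)$, one can compute in polynomial time a vector $z(\eps)$ of rational functions that is a Nash equilibrium of $G(\eps)$ for every $\eps\in(0,\delta]$.
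\end{lem}
\begin{proof}
Let $d$ be the total number of pure strategies, and let $K\ge1$ be an integer bounding the norms of the payoffs. Put
\[
M=(d+1)!\,(2K)^{d+1},\qquad \delta=1/M.
\]
Consider a determinant of order at most $d+1$ whose entries are integer polynomials of norm at most $2K$. Its norm is at most $M$, so by Lemma~\ref{lem:sign} it is identically zero or has a constant nonzero sign on $(0,\delta]$.

Let $S_1,S_2$ be the supports of the given equilibrium. Define $Z(\eps)\subset\mathbb R^d$ as the set of pairs $z=(z_1,z_2)$ such that, for both $i$:
\begin{itemize}
\item $z_i$ is a probability vector that vanishes outside $S_i$;
\item against $z_{-i}$ in $G(\eps)$, each strategy in $S_i$ earns at least as much as every pure strategy of player $i$.
\end{itemize}
Every point of $Z(\eps)$ is a Nash equilibrium of $G(\eps)$. Writing each equation as two inequalities, we describe $Z(\eps)$ by $O(d^2)$ inequalities $c(\eps)^\top z\ge e$. Here $e\in\{0,\pm1\}$, and each entry of $c(\eps)$ is $0$, $\pm1$ or a difference of two payoffs.

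The polytope $Z(\delta)$ contains the given equilibrium. Use (F2) to find a vertex and $d$ independent inequalities tight at it, and let $B(\eps)z\ge\beta$ be those $d$ inequalities as $\eps$ varies. Since $\det B(\delta)\ne0$, the matrix $B(\eps)$ is invertible on all of $(0,\delta]$. Set $z(\eps)=B(\eps)^{-1}\beta$. For each inequality describing $Z(\eps)$, the Schur complement formula gives
\[
c(\eps)^\top z(\eps)-e=-\frac{1}{\det B(\eps)}\,\det\begin{pmatrix}B(\eps)&\beta\\ c(\eps)^\top&e\end{pmatrix}.
\]
Both determinants are of the kind considered above, so this quantity has the same sign, possibly zero, throughout $(0,\delta]$. It is nonnegative at $\delta$, because $z(\delta)$ is the chosen vertex. Hence $z(\eps)\in Z(\eps)$ on the whole interval.

By Cramer's rule, the entries of $z(\eps)$ are determinants divided by $\det B(\eps)$. If the payoffs have degree at most $D$, we compute these polynomials by evaluating them at $0,1,\dots,dD$ and interpolating.
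\end{proof}

\section{Computation of Extensive-Form Perfect Equilibria}

We now apply Lemma~\ref{lem:stable} to the audit game, with $\eps$ serving both as the tremble and as the weight.

\begin{thm}\label{thm:main}
Computing an exact EFPE of a two-player game with perfect recall is \PPAD-complete.
\end{thm}
\begin{proof}
\textbf{Reduction.} Let $G(\eps)$ be the game given by~\eqref{eq:payoff} with $l\equiv\eps$ and $\eta=\eps$. Its payoffs are affine in $\eps$, and multiplying them by a common positive denominator makes their coefficients integers without changing the equilibria. Compute $\delta$ as in Lemma~\ref{lem:stable} and ask for a Nash equilibrium of $G(\delta)$. The lemma turns any answer into equilibria $z(\eps)$ of $G(\eps)$ for all $\eps\in(0,\delta]$. Their mean plans $r_i^\eps$ are explicit rational functions of $\eps$.

\textbf{Limit.} For all sufficiently small $\eps>0$, the constant $l\equiv\eps$ is a perturbation and the weight $\eps$ is admissible. Indeed, $r_i^\circ$ is the plan of the uniform strategy, so $s_a(r_i^\circ)\to r_i^\circ(a)>0$, while $2\eps C\to0$. For such $\eps$, Theorem~\ref{thm:audit} shows that
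\[
\pi_i^\eps(a)=\frac{r_i^\eps(a)}{r_i^\eps(p(a))}
\]
defines a Nash equilibrium of $(\Gamma,l)$. Write this ratio as $f(\eps)/g(\eps)$, with polynomials $f=\sum_jf_j\eps^j$ and $g=\sum_jg_j\eps^j\ne0$, and let $k$ be the least index with $g_k\ne0$. The ratio stays in $[0,1]$ as $\eps\downarrow0$. Hence $f_j=0$ for $j<k$, and $\pi_i^\eps(a)\to f_k/g_k$. These limits form an EFPE and are computed in polynomial time. By (F1), the problem is in \PPAD.

\textbf{Hardness.} Write a bimatrix game as a tree in which player~2 moves without seeing player~1's move. Each player has one information set, so an EFPE is a limit of Nash equilibria of games $(\Gamma,l^k)$ with $l^k\to0$. Every mixed strategy is a limit of strategies allowed in these games. Passing to the limit in the best-response inequalities shows that an EFPE is a Nash equilibrium of the bimatrix game, and (F1) applies.
\end{proof}

Algorithm~\ref{alg} collects the steps. In Example~\ref{ex:game}, the limit selects $L$ and then $L'$, although the weights of both $L'$ and $R'$ tend to zero.

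\begin{algorithm}[ht]
\caption{An EFPE of $\Gamma$}\label{alg}
\begin{algorithmic}[1]
\State Build the audit game $G(\eps)$ and compute $\delta$.
\State Find a Nash equilibrium of the bimatrix game $G(\delta)$.
\State Extend a vertex of $Z(\delta)$ to $z(\eps)$, and form the mean plans $r_1^\eps,r_2^\eps$.
\State \Return $\lim_{\eps\downarrow0}r_i^\eps(a)/r_i^\eps(p(a))$ for each player $i$ and each $a\in A_i$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:zero}
An exact EFPE of a two-player zero-sum game with perfect recall can be computed in polynomial time.
\end{thm}
\begin{proof}
The two players' payoffs~\eqref{eq:payoff} add up to $\eta(u_1+u_2)=0$. So $G(\delta)$ is zero-sum, and step~2 takes polynomial time by (F1). The other steps take polynomial time for every game.
\end{proof}

The two extensions discussed in~\cite{FG} come from the same construction.

\begin{rem}[Action-dependent trembles]
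Let each $l(a)$ be a given polynomial in $\eps$ with rational coefficients, vanishing at $0$ and positive for small $\eps>0$. Take $\eta=\eps$ again. The payoffs of the audit game are polynomials, so Lemma~\ref{lem:stable} applies. The plan $r_i^\circ$ tends to that of the uniform strategy, so $\eta$ is eventually admissible. Algorithm~\ref{alg} therefore returns an EFPE that is a limit of equilibria for these trembles, with the same complexity bounds.
\end{rem}

\begin{rem}[Trembles of a fixed size]
A fixed rational perturbation $l$ models players who execute their moves imperfectly. The weight $\eta=\min_{i,a}s_a(r_i^\circ)/(2C+1)$ is admissible and has polynomial size. By Theorem~\ref{thm:audit} alone, finding a Nash equilibrium of $(\Gamma,l)$ is in \PPAD, and in \FP{} for zero-sum games.

The general-sum problem is also \PPAD-hard. In a simultaneous-move game, let $l_i$ be the vector of player $i$'s trembles. Her allowed strategies are the images of her mixed strategies under the invertible matrix $T_i=(1-\mathbf 1^\top l_i)I+l_i\mathbf 1^\top$. Thus any bimatrix game $(P_1,P_2)$ is equivalent to the perturbed game with payoff matrices $T_1^{-\top}P_jT_2^{-1}$, $j=1,2$.
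\end{rem}

\section{Conclusion and Future Work}

An EFPE of a two-player game can be recovered from any Nash equilibrium of one explicit bimatrix game, which is zero-sum whenever the original game is. Both complexity bounds of Farina and Gatti are therefore inherited from bimatrix games, and any exact bimatrix solver, such as the Lemke--Howson algorithm, can be used to compute an EFPE.

The simpler proof has a cost in size: the audit game has quadratically many pure strategies, whereas the LCP of~\cite{FG} has linear dimension. It would be useful to find an equally simple game of linear size. It would also be natural to apply audits to other refinements defined by linear trembling constraints.

\end{document}
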